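\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the small amplitudes of quadratic APN functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
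\maketitle

\begin{abstract}
The Walsh spectrum of a quadratic APN function $F$ on an even number $n$ of bits is described by a vector space partition of $\F_2^n$. We prove that this partition must have many small members. If $i\leq n/2$ is a power of two, then $F$ has at least $\binom{n}{2i-1}/\binom{n}{i-1}$ non-bent components of amplitude at most $2^{n/2+i}$. This is of order $n^i$ for fixed $i$, and it gives exponentially many non-bent components of amplitude at most $2^{(1/2+\varepsilon)n}$ for every $\varepsilon>0$. The proof rests on an identity for the derivatives of a Pfaffian. We also prove an inequality for the amplitudes of three linearly dependent components, and we show that $F$ has linearity at most $2^{3n/4}$ if it is CCZ-equivalent to a permutation. Three of the twelve open amplitude distributions in dimension eight are excluded as a consequence.
\end{abstract}

\section{Introduction and Notations}

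The resistance of an S-box to differential and to linear attacks is measured by its differential uniformity and by its linearity. It is a basic question how far optimality for the first measure restricts the second. We study it for quadratic functions in even dimension. General background can be found in~\cite{Carlet}.

\begin{definition}[APN function]
A function $F\colon\F_2^n\to\F_2^n$ is \emph{almost perfect nonlinear} (APN) if $F(x)+F(x+a)=u$ has at most two solutions $x$ for all $a\neq0$ and all $u$.
\end{definition}

The \emph{components} of $F\colon\F_2^n\to\F_2^m$ are the Boolean functions $F_b=\langle b,F\rangle$, where $\langle\cdot,\cdot\rangle$ is the dot product. Whenever we count components, we count indices $b\neq0$.

\begin{definition}[Walsh transform and linearity]
For $F\colon\F_2^n\to\F_2^m$ we set
\[
W_F(b,a)=\sum_{x\in\F_2^n}(-1)^{F_b(x)+\langle a,x\rangle},\qquad L(F)=\max_{b\neq0,\;a}|W_F(b,a)|.
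\]
\end{definition}

The function $F$ is \emph{quadratic} if $B(x,y)=F(x+y)+F(x)+F(y)+F(0)$ is bilinear. Each $B_b=\langle b,B\rangle$ is then an alternating form. We write
\[
V_b=\{x\in\F_2^n\colon B_b(x,y)=0\text{ for all }y\},\qquad k_b=\dim V_b
\]
for its radical and the dimension of the radical. By the theory of quadratic forms, $k_b\equiv n\pmod 2$, the support of $a\mapsto W_F(b,a)$ is a coset of $V_b^\perp$, and on this coset $|W_F(b,a)|=2^{(n+k_b)/2}$. This number is the \emph{amplitude} of $F_b$. For even $n$, the component is \emph{bent} if $k_b=0$ and \emph{semi-bent} if $k_b=2$.

\begin{definition}[Amplitude distribution]
Let $n$ be even and $F$ be quadratic. Following~\cite{BGKV}, we say that $F$ has \emph{amplitude distribution} $[0^{s_0},2^{s_2},\dots,n^{s_n}]$ if $k_b=j$ for exactly $s_j$ indices $b\neq0$. We also put
\[
N_F=\{b\neq0\colon k_b>0\},\qquad N_i=\{b\neq0\colon 0<k_b\leq 2i\}.
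\]
So $N_i$ indexes the non-bent components of amplitude at most $2^{n/2+i}$.
\end{definition}

\begin{example}
The \emph{classical} distribution is $[0^{2(2^n-1)/3},2^{(2^n-1)/3}]$. It is attained by $x\mapsto x^3$ on $\F_{2^n}$. Other distributions are known to occur for quadratic APN functions in dimensions $6$ and $8$, where the linearity can be as large as $2^{n-1}$~\cite{BL,BLP}.
\end{example}

Our starting point is the following result of B\'en\'eteau, Goluboff, K\"olsch and Vaghasiya, which builds on work of Kyureghyan~\cite{Kyu}.

\begin{proposition}[{\cite[Section II]{BGKV}}]\label{prop:partition}
Let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. Then every $a\neq0$ lies in $V_b$ for exactly one $b\neq0$.
\end{proposition}

Indeed, $B(a,\cdot)$ has kernel $\{0,a\}$, so its image is a hyperplane. In~\cite{BGKV} this partition is combined with a blocking property of $N_F$. Among the consequences are that $k_b+k_c\leq n$ for distinct nonzero $b,c$, and that for $n\geq8$ at least one non-bent component has amplitude below $2^{3n/4}$. General results on partitions, such as Heden's bounds on the tail~\cite{Heden}, cannot force small members to exist, because spreads have none.

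\subsection{Our contributions and structure of the paper}

In Section~\ref{s:small} we prove our main result, a lower bound on $|N_i|$ for all quadratic APN functions in even dimension (Theorem~\ref{thm:main}). For instance, at least $(n-1)(n-2)/6$ non-bent components have amplitude at most $2^{n/2+2}$, and exponentially many have amplitude at most $2^{(1/2+\varepsilon)n}$ (Corollary~\ref{cor:growth}). This rules out infinitely many further partition types, as asked for in~\cite[Section VI]{BGKV}.

It is classical to combine the Pfaffian with Chevalley's theorem in order to find degenerate alternating forms, see for example~\cite{Gow}. The new ingredient is an identity for its higher derivatives (Proposition~\ref{prop:identity}). We do not claim the case $i=1$ as new. It is closely related to Gorodilova's conjecture on the degree of the ortho-derivative~\cite{Gor}, and we recall, without having been able to confirm the reference, that Carlet and Thornburgh obtained $n$ semi-bent components in that context.

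In Section~\ref{s:three} we strengthen $k_b+k_c\leq n$ to $k_b+k_c+k_{b+c}\leq n$ (Theorem~\ref{thm:three}). In Section~\ref{s:dim} we shorten the lists of possible amplitude distributions in dimensions $8$ and $10$ (Theorems~\ref{thm:dim8} and~\ref{thm:dim10}).

In Section~\ref{s:perm} we prove that $L(F)\leq2^{3n/4}$ whenever a quadratic APN function $F$ in even dimension is CCZ-equivalent to a permutation (Theorem~\ref{thm:perm}). For comparison, the general bound for quadratic APN functions is $2^{n-1}$. Bounds for arbitrary APN functions are discussed in~\cite{BK}.

These results fall short of the two central problems of the subject. We do not decide whether there is an infinite family of quadratic APN functions with non-classical spectrum, and we do not improve the bound $L(F)\leq2^{n-1}$ for all quadratic APN functions. We return to both in the last section.

\section{Pfaffians in Relation to Small Amplitudes}\label{s:small}

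In this section, $n\geq4$ is even and $F\colon\F_2^n\to\F_2^n$ is a quadratic APN function. We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ is the standard basis of $\F_2^n$. For $I\subseteq[n]$ we put $x^I=\prod_{l\in I}x_l$, and $\one_I\in\mathbb Z^n$ is the indicator vector of $I$.

In characteristic two, the Pfaffian of an alternating matrix $(a_{uv})$ of even size is the sum of the products $\prod_{\{u,v\}\in\mu}a_{uv}$ over all perfect matchings $\mu$ of the index set. Its square is the determinant, and $\Pf(S^TAS)=\det(S)\Pf(A)$.

Let $U\leq\F_2^n$ have even dimension, and let $A_l$ be the Gram matrix of $B_{e_l}$ in a fixed basis of $U$. We define
\[
P_U(x)=\Pf(x_1A_1+\dots+x_nA_n)\in\F_2[x_1,\dots,x_n].
\]
This polynomial does not depend on the basis. It is homogeneous of degree $\dim(U)/2$, and $P_U(b)=1$ exactly when $B_b$ is non-degenerate on $U$. For $U=\F_2^n$ we simply write $P$. Thus $1+P$ is the indicator function of $N_F\cup\{0\}$. For $|I|=n/2$, let $c_I$ be the coefficient of $x^I$ in $P$.

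We begin by expressing the congruence $|N_F|\equiv1\pmod4$ of K\"olsch and Polujan~\cite{KP} in terms of these coefficients.

\begin{lemma}\label{lem:parity}
We have $\sum c_Ic_{I'}=1$ in $\F_2$, where the sum runs over the unordered pairs $\{I,I'\}$ of complementary $(n/2)$-subsets of $[n]$.
\end{lemma}
\begin{proof}
Proposition~\ref{prop:partition} gives $\sum_{b\in N_F}(2^{k_b}-1)=2^n-1$. Each summand is $-1$ modulo $4$, so $|N_F|\equiv1\pmod 4$. The Boolean function $g=1+P$ therefore has weight $2$ modulo $4$.

Let $\mathcal M$ be the family of sets $I$ such that $x^I$ occurs in the algebraic normal form of $g$. Its members have size at most $n/2$, and those of size $n/2$ are the sets with $c_I=1$. Writing addition modulo two in terms of integer operations gives
\[
\wt(g)=\sum_{\emptyset\neq\mathcal S\subseteq\mathcal M}(-2)^{|\mathcal S|-1}\,2^{\,n-|\bigcup\mathcal S|}.
\]
The terms with $|\mathcal S|=1$ are divisible by $2^{n/2}$, hence by $4$. The terms with $|\mathcal S|\geq3$ are also divisible by $4$. A term with $|\mathcal S|=2$ is $2$ modulo $4$ if the two sets are complementary, and $0$ modulo $4$ otherwise. So $\mathcal M$ contains an odd number of complementary pairs.
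\end{proof}

For $J\subseteq[n]$, let $\partial_JP$ be obtained by formally differentiating $P$ once with respect to each $x_l$, $l\in J$. These derivatives vanish at components of large amplitude.

\begin{lemma}\label{lem:vanish}
If $k_b>2|J|$, then $(\partial_JP)(b)=0$.
\end{lemma}
\begin{proof}
The value $(\partial_JP)(b)$ is the coefficient of $t^J$ in $P(b+t)$, where $t=(t_1,\dots,t_n)$ is a vector of variables. Compute this Pfaffian in a basis that contains a basis of $V_b$. In the $k_b$ corresponding rows, all entries are linear forms in $t$ without constant term. Every perfect matching uses at least $k_b/2$ such entries. So every monomial of $P(b+t)$ has degree at least $k_b/2>|J|$.
\end{proof}

Fix $i$ with $1\leq i\leq n/2$. We define a matrix $E$ over $\F_2$, with rows and columns indexed by the $i$-subsets of $[n]$, by
\begin{equation}\label{eq:E}
E(J,J')=\sum_{b\in N_i}b^J\,(\partial_{J'}P)(b).
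\end{equation}
It is a sum of $|N_i|$ matrices of rank at most one. We will show that its rank is large.

\begin{lemma}\label{lem:coeff}
We have $E(J,J')=\sum c_Ic_{I'}$, where the sum runs over the ordered pairs $(I,I')$ of $(n/2)$-subsets of $[n]$ with
\[
J'\subseteq I'\qquad\text{and}\qquad \one_I+\one_{I'}=\one_{[n]}+\one_{J'}-\one_J .
\]
\end{lemma}
\begin{proof}
The product $(1+P(b))\,b^J(\partial_{J'}P)(b)$ is zero if $b=0$, if $F_b$ is bent, and by Lemma~\ref{lem:vanish} if $k_b>2i$. So $E(J,J')$ is the sum of this product over all $b\in\F_2^n$.

A monomial that misses a variable sums to zero over $\F_2^n$. Hence the sum of a polynomial of degree at most $n$ is its coefficient of $x^{[n]}$. Since $x^J\partial_{J'}P$ is homogeneous of degree $n/2<n$, we find that $E(J,J')$ is the coefficient of $x^{[n]}$ in $x^J\cdot P\cdot\partial_{J'}P$.

Only squarefree monomials of $P$ and of $\partial_{J'}P$ contribute to this coefficient. As $x_l^2$ has derivative zero, the squarefree part of $\partial_{J'}P$ is $\sum_{I'\supseteq J'}c_{I'}x^{I'\setminus J'}$. Finally, $x^Jx^Ix^{I'\setminus J'}=x^{[n]}$ is equivalent to the displayed equation.
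\end{proof}

The next identity is the key step. Its right-hand side does not depend on $F$.

\begin{proposition}\label{prop:identity}
Let $i\leq n/2$ be a power of two, and let $K,L\subseteq[n]$ have size $2i-1$. Then
\[
\sum_{\substack{M\subseteq K\cap L\\|M|=i-1}}E(K\setminus M,\,L\setminus M)=
\begin{cases}1,&\text{if }K=L,\\0,&\text{if }K\neq L.\end{cases}
\]
\end{proposition}
\begin{proof}
Put $C=K\cap L$ and $r=|C|-(i-1)$. If $r<0$, the sum is empty and $K\neq L$. So assume $0\leq r\leq i$, and note that $r=i$ holds exactly when $K=L$.

Let $\mathcal P$ be the set of ordered pairs $(I,I')$ of $(n/2)$-subsets with
\[
\one_I+\one_{I'}=\one_{[n]}+\one_L-\one_K .
\]
For every $M$, this is the equation of Lemma~\ref{lem:coeff} with $J=K\setminus M$ and $J'=L\setminus M$. For a pair in $\mathcal P$, the elements of $L\setminus K$ lie in both sets and those of $K\setminus L$ lie in neither. All other elements lie in exactly one of the two sets. The remaining condition $L\setminus M\subseteq I'$ therefore says that the $r$-subset $C\setminus M$ of $C$ is contained in $I'$. So the sum in the statement equals
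\begin{equation}\label{eq:sum}
\sum_{(I,I')\in\mathcal P}\binom{|C\cap I'|}{r}c_Ic_{I'} .
\end{equation}

The set $\mathcal P$ is closed under exchanging $I$ and $I'$. No pair has $I=I'$, since that would force $C=\emptyset$ and $K\cup L=[n]$, hence $i=1$ and $n=2$. We may thus group the terms of~\eqref{eq:sum} into unordered pairs. With $s=|C\cap I'|$ we have $|C\cap I|=i-1+r-s$, so the coefficient of $c_Ic_{I'}$ becomes
\begin{equation}\label{eq:binom}
\binom{s}{r}+\binom{i-1+r-s}{r}.
\end{equation}
Since $i$ is a power of two, the following holds in $\F_2[[z]]$:
\[
(1+z)^{i-1+r-s}=(1+z)^{r-1-s}+z^i(1+z)^{r-1-s}.
\]
The coefficient of $z^r$ in the first summand is $\binom{r-1-s}{r}=(-1)^r\binom sr$. In the second summand it is $0$ for $r<i$ and $1$ for $r=i$. Hence~\eqref{eq:binom} is even if $K\neq L$ and odd if $K=L$.

For $K\neq L$ this shows that~\eqref{eq:sum} is zero. For $K=L$, the set $\mathcal P$ consists of the complementary pairs, and~\eqref{eq:sum} equals $1$ by Lemma~\ref{lem:parity}.
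\end{proof}

We can now prove the main theorem. It also shows that $N_i$ stays large under every linear projection.

\begin{theorem}\label{thm:main}
Let $n\geq4$ be even, $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function, and $i\leq n/2$ be a power of two. Then $F$ has at least
\[
\binom{n}{2i-1}\Big/\binom{n}{i-1}
\]
non-bent components of amplitude at most $2^{n/2+i}$. More generally, if $m\geq 2i-1$ and $\varphi\colon\F_2^n\to\F_2^m$ is linear and surjective, then $\varphi(N_i)$ contains at least $\binom{m}{2i-1}/\binom{m}{i-1}$ nonzero vectors.
\end{theorem}
\begin{proof}
After composing $F$ with an invertible linear map on the output, we may assume that $\varphi$ is the projection onto the first $m$ coordinates. Let $\rho$ be the number of nonzero vectors in $\varphi(N_i)$, and let $E'$ be the submatrix of $E$ indexed by the $i$-subsets of $[m]$.

For $J\subseteq[m]$, the value $b^J$ depends only on $\varphi(b)$, and it is zero if $\varphi(b)=0$. Grouping the terms of~\eqref{eq:E} according to $\varphi(b)$ gives $\rank E'\leq\rho$.

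For each $(i-1)$-subset $M$ of $[m]$, define a matrix $E_M$ indexed by the $(2i-1)$-subsets of $[m]$ by
\[
E_M(K,L)=\begin{cases}E(K\setminus M,L\setminus M),&\text{if }M\subseteq K\cap L,\\0,&\text{otherwise.}\end{cases}
\]
This is a submatrix of $E'$ padded with zero rows and columns, so its rank is at most $\rho$. By Proposition~\ref{prop:identity}, $\sum_ME_M$ is the identity matrix. Therefore $\binom m{2i-1}\leq\binom m{i-1}\rho$. The first claim is the case $m=n$.
\end{proof}

\begin{remark}
The APN property was used only for the congruence in Lemma~\ref{lem:parity}. Theorem~\ref{thm:main} thus holds for every quadratic function $F\colon\F_2^n\to\F_2^n$ with $|N_F|\equiv1\pmod4$.
\end{remark}

\subsection{Consequences for amplitude distributions}

\begin{corollary}\label{cor:growth}
Let $n\geq4$ be even and $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function.
\begin{enumerate}[(i)]
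\item The set $N_1$ of semi-bent components spans $\F_2^n$, and $|N_1|\geq n+1$.
\item $|N_2|\geq(n-1)(n-2)/6$.
\item If $i\leq n/3$ is a power of two, then $|N_i|\geq\left(\frac{n-i}{2i}\right)^i$.
\item If $1/n\leq\varepsilon<1/3$, then at least $\left(\frac{1-\varepsilon}{2\varepsilon}\right)^{\varepsilon n/2}$ non-bent components have amplitude at most $2^{(1/2+\varepsilon)n}$.
\end{enumerate}
\end{corollary}
\begin{proof}
\leavevmode
\begin{enumerate}[(i)]
\item Let $w_b=(\partial_1P(b),\dots,\partial_nP(b))$. For $i=1$, Proposition~\ref{prop:identity} says that $\sum_{b\in N_1}b\,w_b^T$ is the identity matrix. So both $N_1$ and the vectors $w_b$, $b\in N_1$, span $\F_2^n$. By Lemma~\ref{lem:vanish}, we have $\sum_{b\in N_1}w_b=\sum_{b\in\F_2^n}(1+P(b))w_b$. This sum is zero, because its coordinates are sums of polynomials of degree less than $n$. A linearly dependent spanning family has at least $n+1$ members.
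\item This is Theorem~\ref{thm:main} with $i=2$.
\item The bound of Theorem~\ref{thm:main} equals $\prod_{l=0}^{i-1}\frac{n-i+1-l}{2i-1-l}$. Since $n-i+1\geq2i-1$, every factor is at least $\frac{n-i+1}{2i-1}\geq\frac{n-i}{2i}$.
\item Apply (iii) to the power of two $i$ with $\varepsilon n/2<i\leq\varepsilon n$.\qedhere
\end{enumerate}
\end{proof}

For large $i$, the following simpler bound is better. It does not require $i$ to be a power of two.

\begin{proposition}\label{prop:simple}
Let $n\geq4$ be even and $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. Then $|N_i|\geq2^i$ for $1\leq i<n/2$.
\end{proposition}
\begin{proof}
Pick $b_0\in N_1$. The form $B_{b_0}$ has rank $n-2$, so it is non-degenerate on some subspace $U$ of dimension $n-2i$. The Boolean function $f=(1+P)P_U$ has degree at most $n-i$, and $f(b_0)=1$. By the minimum distance of Reed--Muller codes~\cite[Chapter 13]{MS}, its weight is at least $2^i$. If $f(b)=1$, then $b\neq0$, $V_b\neq\{0\}$ and $V_b\cap U=\{0\}$, so $b\in N_i$.
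\end{proof}

\begin{example}
By Corollary~\ref{cor:growth}(i), the partition of a quadratic APN function is never a $t$-spread with $t\geq4$. The cases $t=n/2$ and $t=n$ were treated in~\cite{BGKV}. Next, let $6\mid n$. Start with a $6$-spread of $\F_2^n$ and split $j$ of its members into $21$ planes each. By Corollary~\ref{cor:growth}(ii), the resulting type does not occur when $126j<(n-1)(n-2)$. These partitions have more than $2^{n-6}$ members, so for large $n$ no lower bound on $|N_F|$ from~\cite{BGKV} excludes them.
\end{example}

\section{Amplitudes of Linearly Dependent Components}\label{s:three}

The inequality $k_b+k_c\leq n$ holds for any two members of any vector space partition. Since $B_b$ depends linearly on $b$, a third term can be added.

\begin{theorem}\label{thm:three}
Let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function, and let $b,c$ be distinct and nonzero. Then
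\[
k_b+k_c+k_{b+c}\leq n .
\]
\end{theorem}
\begin{proof}
Let $S=V_b+V_c+V_{b+c}$ and
\[
R=\{(x,y,z)\in V_b\times V_c\times V_{b+c}\colon x+y+z=0\}.
\]
Then $k_b+k_c+k_{b+c}=\dim S+\dim R$. To $(x,y,z)\in R$ we assign the linear form $f=B_c(x,\cdot)$. Using in turn $y\in V_c$, $z\in V_{b+c}$ and $x\in V_b$, we obtain
\[
f=B_c(z,\cdot),\qquad f=B_b(z,\cdot),\qquad f=B_{b+c}(x,\cdot).
\]
These expressions show that $f$ vanishes on $V_c$, on $V_b$ and on $V_{b+c}$, hence on $S$.

If $f=0$, then $x\in V_b\cap V_c=\{0\}$, and so $y=z\in V_c\cap V_{b+c}=\{0\}$. Thus $R$ embeds linearly in the annihilator of $S$, which gives $\dim R\leq n-\dim S$.
\end{proof}

\begin{corollary}\label{cor:cap}
Let $n$ be even and $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. The components of amplitude larger than $2^{2n/3}$ form a cap in $\PG(n-1,2)$, that is, no three of them are collinear. If $b,c$ are distinct and nonzero with $k_b+k_c=n$, then $F_{b+c}$ is bent.
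\end{corollary}

Components of amplitude exactly $2^{3n/4}$ satisfy a further restriction.

\begin{proposition}\label{prop:flat}
Let $4\mid n$ and $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function. An affine subspace $Z\subseteq\F_2^n$ of dimension $d$ contains at most $\sum_{j=0}^{n/4}\binom dj$ vectors $b$ with $k_b=n/2$.
\end{proposition}
\begin{proof}
For each such $b$, the function $f_b=1+P_{V_b}$ has degree at most $n/4$, and $f_b(b)=1$. If $c\neq b$ also has $k_c=n/2$, then $V_b$ is a complement of $V_c$. So $B_c$ is non-degenerate on $V_b$, and $f_b(c)=0$. The restrictions of the $f_b$ to $Z$ are therefore linearly independent. They lie in the space of functions of degree at most $n/4$ on $Z$, whose dimension is the stated sum.
\end{proof}

\section{The Cases of Small Dimensions}\label{s:dim}

Since $N_F\cup\{0\}$ is the support of a function of degree at most $n/2$, we can use the classification of Reed--Muller codewords of low weight.

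\begin{theorem}[{\cite{KT}, see also \cite[Chapter 15]{MS}}]\label{thm:KT}
Let $r\geq2$, and let $f$ be a Boolean function of degree at most $r$ on $\F_2^m$ with $2^{m-r}<\wt(f)<2^{m-r+1}$. After an invertible affine change of variables, $f$ is one of
\begin{enumerate}[(i)]
\item $x_1\cdots x_{r-2}\,(x_{r-1}x_r+\dots+x_{r+2\mu-3}x_{r+2\mu-2})$, where $4\leq2\mu\leq m-r+2$,
\item $x_1\cdots x_{r-\mu}\,(x_{r-\mu+1}\cdots x_r+x_{r+1}\cdots x_{r+\mu})$, where $3\leq\mu\leq\min(r,m-r)$.
\end{enumerate}
In both cases $\wt(f)=2^{m-r+1}(1-2^{-\mu})$.
\end{theorem}

\begin{remark}
Let $n\leq2m-6$ be even and $w=2^{m-n/2}$. It is asked in~\cite[Section VI]{BGKV} whether some quadratic function $F\colon\F_2^n\to\F_2^m$ has $|N_F|+1=11w/8$. The answer is negative. The Pfaffian again shows that $|N_F|+1$ is the weight of a function of degree at most $n/2$ on $\F_2^m$. By Theorem~\ref{thm:KT}, or trivially if $n=2$, no such weight lies strictly between $w$ and $3w/2$.
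\end{remark}

\subsection{Dimension 8}

By~\cite[Section IV]{BGKV}, a quadratic APN function on $\F_2^8$ has distribution $[0^{190},2^{64},6^1]$ or $[0^{238-4j},2^{5j},4^{17-j}]$ with $1\leq j\leq17$. The cases $1\leq j\leq12$ were left open there.

\begin{theorem}\label{thm:dim8}
No quadratic APN function on $\F_2^8$ has amplitude distribution $[0^{238-4j},2^{5j},4^{17-j}]$ with $1\leq j\leq3$.
\end{theorem}
\begin{proof}
The function $1+P$ has degree at most $4$ and weight $18+4j$. Theorem~\ref{thm:KT} excludes the weights $22$ and $26$, so only $j=3$ remains.

In that case the weight is $30$, and we are in case (ii) with $\mu=4$. So
\[
N_F\cup\{0\}=(Z_1\cup Z_2)\setminus\{p\},
\]
where $Z_1,Z_2$ are affine subspaces of dimension $4$ with $Z_1\cap Z_2=\{p\}$. We may assume that $0\in Z_1$. Then $Z_1$ is a linear subspace, and $p$ is the only index of a bent component in it.

If $b,c\in Z_1$ are distinct with $k_b=k_c=4$, then $b+c=p$ by Corollary~\ref{cor:cap}. Hence $Z_1$ contains at most two vectors $b$ with $k_b=4$. By Proposition~\ref{prop:flat}, $Z_2$ contains at most $1+4+6=11$. But the distribution requires $14$ such vectors, a contradiction.
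\end{proof}

\subsection{Dimension 10}

Corollary~\ref{cor:growth}(i) requires at least $11$ semi-bent components. This removes three entries from the list in~\cite[Section IV]{BGKV}.

\begin{theorem}\label{thm:dim10}
No quadratic APN function on $\F_2^{10}$ has amplitude distribution $[0^{702+4j},2^{320-5j},4^j,6^1]$ with $62\leq j\leq64$.
\end{theorem}

\section{The Linearity of Functions That Are CCZ-Equivalent to Permutations}\label{s:perm}

Two functions on $\F_2^n$ are \emph{CCZ-equivalent} if an affine permutation of $\F_2^n\times\F_2^n$ maps the graph of one onto the graph of the other. The APN permutation in dimension six was found in the CCZ-class of a quadratic function~\cite{BDMW}, so it is natural to ask which Walsh spectra this method can produce.

We call an $n$-dimensional subspace $Z\leq\F_2^n\times\F_2^n$ a \emph{Walsh zero space} of $F$ if $W_F(b,a)=0$ for all nonzero $(b,a)\in Z$. For a permutation, $\F_2^n\times\{0\}$ and $\{0\}\times\F_2^n$ are Walsh zero spaces. CCZ-equivalence changes $|W_F|$ by a linear permutation of its arguments. So a function that is CCZ-equivalent to a permutation has two complementary Walsh zero spaces~\cite{BDMW,CP}.

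The projections of these spaces to the first factor underlie the notion of thickness in~\cite{CP} and the tests in~\cite{GP,Bellini}. The next lemma describes them in terms of the partition.

\begin{lemma}\label{lem:zero}
Let $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function with a Walsh zero space $Z$. Let $A$ be the projection of $Z$ to the first factor, and $t=\dim A$. Then there is a subspace $X\leq\F_2^n$ of dimension $t$ such that, for all $b\neq0$,
\[
\dim(V_b\cap X)=\begin{cases}1,&\text{if }b\in A,\\0,&\text{if }b\notin A.\end{cases}
\]
In particular, $k_b\leq n-t+1$ for all $b\neq0$, and $k_b\leq n-t$ for $b\notin A$.
\end{lemma}
\begin{proof}
The space $Y=\{a\colon(0,a)\in Z\}$ has dimension $n-t$. Put $X=Y^\perp$. Let $b\in A$ be nonzero, say $(b,a)\in Z$. Then $W_F(b,\cdot)$ vanishes on $a+Y$. Its support is a coset of $V_b^\perp$, which is therefore disjoint from a coset of $Y$. This forces $V_b^\perp+Y\neq\F_2^n$, that is, $V_b\cap X\neq\{0\}$.

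By Proposition~\ref{prop:partition}, the sets $(V_b\cap X)\setminus\{0\}$ with $b\neq0$ are pairwise disjoint. They lie in a set of size $2^t-1$, and the $2^t-1$ of them with $b\in A$ are nonempty. So each of these has exactly one element, and all the others are empty. The bounds on $k_b$ follow from the dimension formula.
\end{proof}

\begin{theorem}\label{thm:perm}
Let $n$ be even and $F\colon\F_2^n\to\F_2^n$ be a quadratic APN function that is CCZ-equivalent to a permutation. Then $L(F)\leq2^{3n/4}$.
\end{theorem}
\begin{proof}
Let $A_1,A_2$ be the projections of two complementary Walsh zero spaces, with dimensions $t_1\geq t_2$. Then $A_1+A_2=\F_2^n$, so $t_1\geq n/2$. Let $b\neq0$.

If $t_1>n/2$, Lemma~\ref{lem:zero} gives $k_b\leq n-t_1+1\leq n/2$. Otherwise $t_1=t_2=n/2$ and $A_1\cap A_2=\{0\}$. Then $b$ lies outside one of the two spaces, and Lemma~\ref{lem:zero} again gives $k_b\leq n/2$.
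\end{proof}

A quadratic APN function can have at most one component of amplitude above $2^{3n/4}$~\cite{BGKV}. Theorem~\ref{thm:perm} shows that such a component excludes permutations from the whole CCZ-class.

\section{Open Problems}

We have shown that the partition of a quadratic APN function always has many members of small dimension. Our bounds are still far below the value $|N_1|=(2^n-1)/3$ of the classical spectrum.

\begin{openproblem}
Is there a constant $c>0$ such that every quadratic APN function in even dimension $n$ has at least $2^{cn}$ semi-bent components?
\end{openproblem}

The proof of Proposition~\ref{prop:identity} needs $i$ to be a power of two.

\begin{openproblem}
For every fixed $i$, is there a constant $c_i>0$ such that $|N_i|\geq c_in^i$ for all quadratic APN functions in even dimension $n$?
\end{openproblem}

In dimension eight, the distributions $[0^{238-4j},2^{5j},4^{17-j}]$ with $4\leq j\leq12$ remain undecided. The two main questions also remain open.

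\begin{openproblem}
Does $L(F)\leq2^{3n/4}$ hold for all quadratic APN functions once the even dimension $n$ is large enough? Do non-classical spectra occur for infinitely many $n$?
\end{openproblem}

\end{document}
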